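\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ratthm}{Rationality Theorem~\ref{rationality}}
\newtheorem*{abthm}{$ab$ Theorem~\ref{ab}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\F{\mathcal F}
\newcommand\id{\textnormal{id}}

\begin{document}

\title{Ziggurats by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Calegari--Walker formula for the largest rotation number of a
product of two circle homeomorphisms (Naimi's theorem, conjectured by Jankins
and Neumann) by a short induction on denominators. The only tool is an
elementary lemma about one homeomorphism and one finite set. The same lemma
yields the Rationality, Isobar, Stairstep and Stability Theorems of Calegari
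and Walker.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proofs of the main results of
Calegari and Walker \cite{CW} on extremal rotation numbers. We need nothing
beyond Poincar\'e's basic facts about rotation numbers.

\subsection{Products of circle homeomorphisms}

Let $H$ be the group of increasing homeomorphisms of $\R$ that commute with
$x\mapsto x+1$, and let $\tau:H\to\R$ be the real-valued rotation number. A
nonempty word $w$ in two letters is {\em positive} if no inverse of a letter
occurs in it. Put
$$R(w,r,s)=\sup\{\tau(w(a,b)) : a,b\in H,\ \tau(a)=r,\ \tau(b)=s\}.$$
The graph of $R(w,\cdot,\cdot)$ is called the {\em ziggurat} of $w$.

The case $w=ab$ arose in the study of foliations transverse to Seifert
fibrations \cite{EHN}. Jankins and Neumann \cite{JN} conjectured the answer,
and Naimi \cite{Naimi} confirmed it. Calegari and Walker developed a theory for
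all positive words, and obtained from it a closed formula for $R(ab,r,s)$,
with the shortest earlier proof known to us. Gordenko \cite{Gordenko} gives a
direct arithmetic translation between that formula and the original statement
of the conjecture. For later developments see Mann \cite{Mann} and Chowdhury
\cite{Chowdhury}, and for analogues on other $3$-manifolds see Massoni and Zung
\cite{MZ}.

\subsection{Rounding and descent}

The proof in \cite{CW} starts from periodic orbits of both $a$ and $b$, and
replaces the two generators by step functions. The orbits are made disjoint,
and their interleaving is coded by a cyclic word in letters $X$ and $Y$. For
$w=ab$, an extremal cyclic word is then cut into blocks in two ways, its
letters are rearranged into a normal form, and a family of inequalities is
averaged.

We avoid the coding, the rearrangement and the averaging. Write the problem
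symmetrically as $abc=\id$, and suppose one factor has a periodic orbit of
period $q$. The other two can be ``rounded down'' along this orbit, preserving
the relation, so that their rotation numbers do not increase and acquire
denominators at most $q$. If a denominator falls below $q$, we start again from
that factor. If neither does, both factors shift the gaps of the orbit
uniformly, and the formula can be read off in one line.

Squeezing the gaps of a finite set to create a periodic orbit is the {\em
method of perturbation} of \cite[Theorems~3.2 and~4.2]{CW}, and our Rounding
Lemma is a version of it for a single map. The symmetric form of the problem
goes back to \cite{JN}. What we add is the use of rounding to {\em lower} the
rotation numbers of the generators, the case of equality in the lemma, and the
induction.

\subsection{Statement of results}

In \S\ref{basics} we fix notation and prove the Rounding Lemma. In
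\S\ref{positive} we deduce the two central theorems of \cite{CW}. Neither
deduction uses the other.

\begin{ratthm}
Let $w$ be a positive word containing $a$, and let $r$ be rational with
denominator $q$. For every real $s$, the supremum $R(w,r,s)$ is attained, and
is rational with denominator at most $q$. The same holds with the roles of the
letters exchanged.
\end{ratthm}

Thus $R(w,r,s)$ is rational for rational $r$ and $s$, and if both letters occur
in $w$ its denominator exceeds neither of theirs.

\begin{abthm}
For all real $r$ and $s$,
$$R(ab,r,s)=\sup_{p_1/q\le r,\ p_2/q\le s}\frac{p_1+p_2+1}{q},$$
where $p_1,p_2$ and $q\ge1$ are integers.
\end{abthm}

The proofs of these two theorems are complete at the end of \S\ref{absection}.
In \S\ref{isobars} and \S\ref{stabilitysection} we go on to prove the Isobar,
Stairstep and Stability Theorems. Here rounding replaces the compactness of the
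space of circular orders, smooth approximation and the Herman--Yoccoz theorem,
all used in \cite{CW}. It also bounds the denominators of the corners of a
ziggurat. The appendix treats products of more than two homeomorphisms.

\section{Basic definitions and rounding}\label{basics}

Products in $H$ are compositions, and $f\le g$ means $f(x)\le g(x)$ for all
$x$. Composition on either side preserves this order. We write $T_\theta$ for
the translation $x\mapsto x+\theta$. The {\em denominator} of a rational number
is taken in lowest terms, and $\F_q$ is the set of rationals with denominator
at most $q$. A bounded interval contains only finitely many elements of $\F_q$.

\begin{definition}
A {\em $q$-grid} is a strictly increasing sequence $X=(x_i)_{i\in\Z}$ of real
numbers with $x_{i+q}=x_i+1$; that is, the lift of a set of $q$ points in the
circle.
\end{definition}

\subsection{Rotation number}

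The limit $\tau(f)=\lim_{n\to\infty} f^n(x)/n$ exists and is independent of
$x$. Hence $\tau$ is conjugacy invariant, $\tau(f^n)=n\tau(f)$ for $n\in\Z$,
and $f\le g$ implies $\tau(f)\le\tau(g)$. We also use the following classical
facts; see \cite{Ghys} or \cite{Herman}.

\begin{proposition}\label{classical}
Let $f\in H$, and let $p/q$ be in lowest terms.
\begin{enumerate}
\item $|f(x)-x-\tau(f)|<1$ for all $x$.
\item If $\tau(f)=p/q$, there is a $q$-grid with $f(x_i)=x_{i+p}$ for all $i$.
\item $\tau(f)\ge p/q$ if and only if $f^q(z)\ge z+p$ for some $z$.
\item The map $\theta\mapsto\tau(T_\theta f)$ is continuous, nondecreasing and
onto $\R$.
\end{enumerate}
\end{proposition}

\subsection{Rounding}

\begin{lemma}[Rounding Lemma]\label{rounding}
Given $f\in H$ and a $q$-grid $X$, there is $h\in H$, fixing $X$ pointwise and
with $h\le\id$, such that
\begin{enumerate}
\item $\tau(hf)\in\F_q$; and
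\item if $\tau(hf)=p/q$ has denominator exactly $q$, then $f(x_i)<x_{i+p+1}$
for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\phi:\Z\to\Z$ by $x_{\phi(i)}\le f(x_i)<x_{\phi(i)+1}$. Then $\phi$ is
nondecreasing and $\phi(i+q)=\phi(i)+q$. Take $\epsilon>0$ less than half of
every gap of $X$, and so small that
$f(x_i+\epsilon)\le x_{\phi(i)+1}-\epsilon$ for all $i$. Define $h$ by
$$h(x_i)=x_i,\qquad h(x_{i+1}-\epsilon)=x_i+\epsilon$$
and linear interpolation. Then $h\le\id$, and $hf$ maps each interval
$I_i=[x_i,x_i+\epsilon]$ into $I_{\phi(i)}$.

The map induced by $\phi$ on $\Z/q\Z$ has a cycle, of some length $d\le q$. So
$\phi^d(j)=j+pq$ for some integers $j,p$. Then $(hf)^d$ maps $I_j$ into
$I_j+p$, whence $\tau(hf)=p/d$. This proves (1).

If $p/d$ has denominator $q$, then $d=q$ and $\phi$ permutes $\Z/q\Z$. So
$\phi$ is strictly increasing, and $\phi(i+q)=\phi(i)+q$ forces it to be a
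translation. Since $\phi^q(j)=j+pq$, we have $\phi(i)=i+p$. This proves (2).
\end{proof}

Note that $\tau(fh)=\tau(hf)\le\tau(f)$. Also, conjugating by $x\mapsto -x$
shows that (1) can be achieved with $h\ge\id$ instead of $h\le\id$. We call
this {\em rounding up}.

\section{Positive words}\label{positive}

Throughout this section $w$ is a positive word in which $a$ occurs $A$ times
and $b$ occurs $B$ times. Permuting its letters cyclically conjugates $w$, and
so does not change $R$. Proposition~\ref{classical}(1) gives
\begin{equation}\label{bound}
R(w,r,s)\le A(r+1)+B(s+1).
\end{equation}
If $\tau(a)\le r$ and $\tau(b)\le s$, then by Proposition~\ref{classical}(4) we
can compose $a$ and $b$ with nonnegative translations to make their rotation
numbers exactly $r$ and $s$. This does not decrease $w(a,b)$. In particular $R$
is {\em monotone}: it is nondecreasing in $r$ and in $s$.

\subsection{Rationality}

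\begin{theorem}[Rationality Theorem]\label{rationality}
Let $w$ be a positive word containing $a$, and let $r$ be rational with
denominator $q$. For every real $s$, the supremum $R(w,r,s)$ is attained, and
is rational with denominator at most $q$. The same holds with the roles of the
letters exchanged.
\end{theorem}

\begin{proof}
We may assume that the leftmost letter of $w$ is $a$. Let $\tau(a)=r$ and
$\tau(b)=s$, put $f=w(a,b)$, and let $X$ be a $q$-grid preserved by $a$.
Rounding up gives $h\ge\id$ fixing $X$ with $\tau(hf)\in\F_q$. Since $ha$
agrees with $a$ on $X$, we have $\tau(ha)=r$. Since $f\le hf\le w(ha,b)$,
$$\tau(f)\le\tau(hf)\le\tau(w(ha,b))\le R(w,r,s).$$
So $R(w,r,s)$ is the supremum of the numbers $\tau(hf)$. These lie in $\F_q$
and are bounded above by \eqref{bound}, so one of them equals $R(w,r,s)$. The
corresponding pair $(ha,b)$ attains it.
\end{proof}

\subsection{The word $ab$}\label{absection}

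The upper bound in the $ab$ Theorem comes from the following symmetric
statement.

\begin{proposition}[Descent]\label{descent}
Suppose that $a,b,c\in H$ satisfy $abc=\id$, and that at least one of them has
rational rotation number. Then there are integers $p_1,p_2,p_3$ and $q\ge1$
with
$$p_1/q\le\tau(a),\qquad p_2/q\le\tau(b),\qquad p_3/q\le\tau(c),\qquad
p_1+p_2+p_3\ge-1.$$
\end{proposition}

\begin{proof}
We induct on the least denominator $q$ of a rational number among $\tau(a)$,
$\tau(b)$, $\tau(c)$. The statement is invariant under cyclic permutation, so
assume that $\tau(c)=p_3/q$ in lowest terms. Take a $q$-grid $X$ with
$c(x_i)=x_{i+p_3}$. Apply the Rounding Lemma on $X$ to $a$ and to $b$,
obtaining maps $g$ and $h$ respectively. Then
$$(ga)(bh)(h^{-1}cg^{-1})=\id.$$
The third factor agrees with $c$ on $X$, so its rotation number is $\tau(c)$.
The rotation numbers of the first two lie in $\F_q$, and are at most $\tau(a)$
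and $\tau(b)$. If either has denominator less than $q$, induction supplies
integers for the new triple, and these serve for the old one too.

Otherwise $\tau(ga)=p_1/q$ and $\tau(bh)=p_2/q$ both have denominator $q$, and
part (2) of the Rounding Lemma gives
$$x_0=abc(x_0)=ab(x_{p_3})<a(x_{p_2+p_3+1})<x_{p_1+p_2+p_3+2}.$$
Hence $p_1+p_2+p_3\ge-1$.
\end{proof}

\begin{theorem}[$ab$ Theorem]\label{ab}
For all real $r$ and $s$,
$$R(ab,r,s)=\sup_{p_1/q\le r,\ p_2/q\le s}\frac{p_1+p_2+1}{q}.$$
\end{theorem}

\begin{proof}
Let $\tau(a)=r$ and $\tau(b)=s$, and let $t<\tau(ab)$ be rational. Choose
$\theta<0$ with $\tau(T_\theta ab)=t$. Proposition~\ref{descent}, applied to
$T_\theta a$, $b$ and $(T_\theta ab)^{-1}$, gives $p_1/q\le r$, $p_2/q\le s$ and
$$t\le -p_3/q\le (p_1+p_2+1)/q.$$
Letting $t$ increase to $\tau(ab)$ proves the upper bound.

The lower bound comes from the usual examples with alternating periodic orbits.
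Choose piecewise linear $u,v\in H$ with
$$v(0)=\tfrac12,\quad v(\tfrac34)=\tfrac34,\qquad
u(\tfrac14)=\tfrac14,\quad u(\tfrac12)=1,$$
and set $a(x)=(u(qx)+p_1)/q$ and $b(x)=(v(qx)+p_2)/q$. These maps commute with
$T_{1/q}$. As $u$ and $v$ have fixed points, $\tau(a)=p_1/q$ and
$\tau(b)=p_2/q$. As $ab(0)=(p_1+p_2+1)/q$, this number is $\tau(ab)$.
Monotonicity of $R$ finishes the proof.
\end{proof}

\subsection{Isobars and stairsteps}\label{isobars}

For a power of one letter, $R$ is a linear function. In the rest of
\S\ref{positive} we assume that both letters occur, so $A,B\ge1$. As in
\cite[\S3.9]{CW}, we follow one orbit of $w$ letter by letter. We then round
down the generators along it.

\begin{proposition}\label{corner}
If $R(w,r,s)\ge p/q$, there are $a,b\in H$ with $\tau(w(a,b))\ge p/q$ and
$$r\ge\tau(a)\in\F_{qA},\qquad s\ge\tau(b)\in\F_{qB}.$$
In particular, the supremum $R(w,r,s)$ is attained whenever it is rational.
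\end{proposition}

\begin{proof}
We may take $p/q$ in lowest terms. Choose a rational $r'>r$ such that $(r,r']$
misses $\F_{qA}$. By monotonicity and Theorem~\ref{rationality}, there are
$a,b$ with $\tau(a)=r'$, $\tau(b)=s$ and $\tau(w(a,b))\ge p/q$. Choose $z$ with
$w(a,b)^q(z)\ge z+p$.

In computing $w(a,b)^q(z)$ one evaluates $a$ at no more than $qA$ points, and
$b$ at no more than $qB$ points. The integer translates of these two sets form
grids $X$ and $Y$. The Rounding Lemma gives $g,h\le\id$, fixing $X$ and $Y$
respectively, with $\tau(ag)\in\F_{qA}$ and $\tau(bh)\in\F_{qB}$. Replacing
$(a,b)$ by $(ag,bh)$ changes no step of the computation, so
$\tau(w(ag,bh))\ge p/q$. Moreover $\tau(bh)\le s$ and $\tau(ag)\le r'$, and the
choice of $r'$ forces $\tau(ag)\le r$.

For the last assertion take $p/q=R(w,r,s)$, and raise the two rotation numbers
to $r$ and $s$ by translations.
\end{proof}

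\begin{theorem}[Isobar Theorem]\label{isobar}
The set of $(r,s)$ with $R(w,r,s)\ge p/q$ is a union of quadrants
$[r_0,\infty)\times[s_0,\infty)$ with $r_0\in\F_{qA}$ and $s_0\in\F_{qB}$. It
is closed, and it meets $[0,1]^2$ in a finite union of rectangles with rational
vertices and sides parallel to the axes.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{corner} together with monotonicity. The
rest follows because such quadrants have only finitely many distinct
intersections with any bounded square.
\end{proof}

\begin{theorem}[Stairstep Theorem]\label{stairstep}
Let $r$ be rational, and let $p/q$ be a value of $R(w,r,\cdot)$. There is a
least $s_0$ with $R(w,r,s_0)=p/q$. It lies in $\F_{qB}$, and it can be computed
from $w$, $r$ and $p/q$.
\end{theorem}

\begin{proof}
By \eqref{bound}, the set of $s$ with $R(w,r,s)\ge p/q$ has an explicit lower
bound. By Theorem~\ref{isobar} it therefore has a least element
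$s_0\in\F_{qB}$. Since $p/q$ is a value, monotonicity gives $R(w,r,s_0)=p/q$.

To find $s_0$, test the elements $s$ of $\F_{qB}$ in increasing order, starting
at the lower bound. Write $r=p_1/q_1$ and $s=p_2/q_2$. By
Theorem~\ref{rationality}, $R(w,r,s)\ge p/q$ exactly when there are $a,b\in H$
and $x,y,z\in[0,1]$ with
$$a^{q_1}(x)=x+p_1,\qquad b^{q_2}(y)=y+p_2,\qquad w(a,b)^q(z)\ge z+p.$$
Take as unknowns the finitely many points visited when these three expressions
are evaluated letter by letter. Proposition~\ref{classical}(1) confines them to
an explicit interval. A finite list of prescribed values $u_i\mapsto v_i$
extends to an element of $H$, by linear interpolation, exactly when
$u_i-u_j-k$ and $v_i-v_j-k$ have the same sign ($-$, $0$ or $+$) for all $i,j$
and all $k\in\Z$. Only an explicit finite range of $k$ matters. So the test
asks whether one of finitely many finite systems of rational linear equations
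and inequalities has a solution, which linear programming decides.
\end{proof}

\subsection{Stability}\label{stabilitysection}

The first paragraph of the next proof and the use of a shortest gap follow
\cite[Theorem~3.7]{CW}. The conjugation by an average of iterates is classical;
see \cite{Herman}.

\begin{theorem}[Stability Theorem]\label{stability}
If $r$ and $s$ are rational, then $R(w,\cdot,\cdot)$ is constant on
$[r,r+\epsilon)\times[s,s+\epsilon)$ for some $\epsilon>0$.

For any $r$ and $s$, if $R(w,r,s)=p/q$ in lowest terms and the cyclic word $w$
contains $a^m$ with $m\ge1$, then
$$R\Bigl(w,r+\frac1{mq},s\Bigr)\ge\frac pq+\frac1{q^2}.$$
The same holds with the roles of the letters exchanged.
\end{theorem}

\begin{proof}
Let $r,s$ be rational, and let $d$ be the denominator of $s$. The nondecreasing
function $R(w,\cdot,s)$ takes values in $\F_d$. Let $t$ be the next element of
$\F_d$ after $R(w,r,s)$. The set where $R\ge t$ is closed and misses $(r,s)$,
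so $R(w,r',s)=R(w,r,s)$ for some rational $r'>r$. In the same way
$R(w,r',s')=R(w,r',s)$ for some $s'>s$. Monotonicity gives the first assertion.

For the second, assume that $w$ has $a^m$ as its leftmost block. By
Proposition~\ref{corner} there are $a,b$ with rotation numbers $r,s$ such that
$f=w(a,b)$ has rotation number $p/q$. Fix $N\ge1$. The map
$g=\frac1N\sum_{k=0}^{N-1}a^k$ lies in $H$ and satisfies
$$g(a(x))-g(x)=(a^N(x)-x)/N\le r+1/N.$$
After conjugating both generators by $g$, we may therefore assume
$a\le T_{r+1/N}$. Put $a'=T_{r+1/N+1/(mq)}$ and $f'=w(a',b)$. Then $a'\ge a$
and $(a')^m\ge T_{1/q}a^m$, so $f'\ge T_{1/q}f$.

Take a $q$-grid with $f(x_i)=x_{i+p}$, indexed so that $x_1-x_0\le1/q$. Choose
integers $k,l$ with $1\le k\le q$ and $kp+1=lq$. Then
$$(f')^k(x_1)\ge f^k(x_1)+1/q=x_0+l+1/q\ge x_1+l.$$
Hence
$$R\Bigl(w,r+\frac1N+\frac1{mq},s\Bigr)\ge\tau(f')\ge\frac lk
=\frac pq+\frac1{kq}\ge\frac pq+\frac1{q^2}.$$
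Now let $N\to\infty$ and use the closedness in Theorem~\ref{isobar}.
\end{proof}

\appendix

\section{Higher rank}

Define $R$ in the same way for words in $n$ letters. The proof of
Theorem~\ref{rationality} alters only one generator, so it applies as written.
The descent also works directly for longer products, without the reduction to
three homeomorphisms made in \cite{JN}.

\begin{theorem}
For $n\ge2$ and all real $r_1,\dots,r_n$,
$$R(a_1\cdots a_n,r_1,\dots,r_n)=
\sup_{p_j/q\le r_j}\frac{p_1+\cdots+p_n+n-1}{q}.$$
\end{theorem}

\begin{proof}
Suppose that $a_1\cdots a_na_0=\id$ and that some $\tau(a_j)$ is rational. We
claim that there are fractions $p_j/q\le\tau(a_j)$ with
$p_0+\cdots+p_n\ge1-n$. Induct on the least denominator $q$, which we may assume
to be that of $\tau(a_0)=p_0/q$. Take a $q$-grid $X$ with
$a_0(x_i)=x_{i+p_0}$, and define $q$-grids $X^j$ by
$x^j_i=a_{j+1}\cdots a_n(x_i)$. Thus $x^n_i=x_i$ and $x^0_i=x_{i-p_0}$.

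For $1\le j\le n$, apply the Rounding Lemma to $a_j$ on $X^j$, obtaining $h_j$.
The product $(a_1h_1)\cdots(a_nh_n)$ agrees with $a_0^{-1}$ on $X$, so its
inverse has rotation number $\tau(a_0)$. If some $\tau(a_jh_j)$ has denominator
less than $q$, induction applies. Otherwise $\tau(a_jh_j)=p_j/q$ and
$x^{j-1}_i<x^j_{i+p_j+1}$ for all $i$ and all $1\le j\le n$. Chaining these
inequalities gives $x_0=x^0_{p_0}<x_{p_0+\cdots+p_n+n}$, which proves the claim.
The upper bound follows from it exactly as in Theorem~\ref{ab}.

For the lower bound put $\delta=1-1/n$. Since $\delta<1$, there is $u_j\in H$
which has a fixed point and sends $(n-j)\delta$ to $(n-j+1)\delta$. Then
$u_1\cdots u_n(0)=n-1$. The maps $a_j(x)=(u_j(qx)+p_j)/q$ have rotation numbers
$p_j/q$, and their product has rotation number $(p_1+\cdots+p_n+n-1)/q$. Apply
monotonicity.
\end{proof}

\end{document}
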